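\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\wdim}{wdim}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\lot}{\otimes^{\mathbf L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The Frobenius functor and flat dimension over non-Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marley and Webb proved that an arbitrary module $M$ over a finite-dimensional Noetherian ring $R$ of prime characteristic has finite flat dimension if and only if $\Tor_i^R(R^{(e)},M)=0$ for all $i>0$ and infinitely many $e$. We prove this, with any one exponent $e\ge1$, for a class of non-Noetherian rings that contains every finitely presented algebra over a valuation ring. For large $e$, the vanishing of Tor forces finite flat dimension over every quotient of a ring with flat Frobenius and finite weak global dimension. Examples show that the other implication fails for such quotients, and that finite Krull dimension is not a sufficient hypothesis.
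\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring of prime characteristic $p$, let $f$ be its Frobenius endomorphism, and write $R^{(e)}$ for $R$ regarded as an $R$-algebra through $f^e$. Suppose for the moment that $R$ is Noetherian. By Kunz \cite{K}, $f$ is flat exactly when $R$ is regular. Peskine and Szpiro \cite{PS} showed that $\Tor_i^R(R^{(e)},M)=0$ for $i>0$ when $M$ is finitely generated of finite projective dimension, and Herzog \cite{H} proved a converse. Marley and Webb \cite[Theorem 1.1]{MW} extended both results to arbitrary modules. They showed that if $\fd_RM<\infty$, then these Tor modules vanish and the Frobenius functor preserves the flat dimension of $M$. They also showed that if $\dim R<\infty$, then vanishing for all $i>0$ and infinitely many $e$ forces $M$ to have finite flat dimension, and hence finite projective dimension.

Later work weakened the vanishing hypothesis. Following Koh and Lee \cite{KL}, Dailey, Iyengar and Marley \cite{DIM} and Funk and Marley \cite{FM} showed that finitely many consecutive values of $i$ suffice, and that one large $e$ suffices over Cohen--Macaulay local rings. When $f$ is finite, the generation theorem of Ballard, Iyengar, Lank, Mukhopadhyay and Pollitz \cite{BILMP} allows any one $e$ for which $p^e$ exceeds the codepth. Bhatt, Iyengar and Ma \cite{BIM} gave a version for perfect and perfectoid algebras. In all of these results $R$ is Noetherian.

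The non-Noetherian results known to us impose finiteness conditions on the module. Northcott's exactness criterion \cite{N} gives the Peskine--Szpiro theorem for finite resolutions by finitely generated free modules over any ring. The closest work is that of Lyu \cite[Section 8]{Ly}, who treats complexes with coherent homology over essentially finitely presented local algebras over a valuation ring and refines Kunz's theorem for these rings.

Here we treat arbitrary modules over non-Noetherian rings. Call a ring $Q$ \emph{$F$-flat} if its Frobenius map is flat, and write $\wdim Q$ for its weak global dimension. Call a $Q$-module \emph{finitely resolved} if it has a finite resolution by finitely generated projective modules. Corollary \ref{acyclic} and Theorems \ref{large} and \ref{every} give the following.

\begin{thm}\label{main}
Let $Q$ be an $F$-flat ring of characteristic $p$ with $\wdim Q\le n$. Let $R$ be a homomorphic image of $Q$, let $M$ be any $R$-module, and let $e\ge1$.
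\begin{enumerate}[(a)]
\item If $R$ is finitely resolved over $Q$ and $\fd_RM<\infty$, then $\Tor_i^R(R^{(e)},M)=0$ for all $i>0$. Moreover,
\[
\fd_{R^{(e)}}R^{(e)}\otimes_RM=\fd_RM\quad\text{and}\quad \pd_{R^{(e)}}R^{(e)}\otimes_RM=\pd_RM.
\]
\item If $R$ is finitely resolved over $Q$ and $\Tor_i^R(R^{(e)},M)=0$ for $2n+1$ consecutive positive values of $i$, then $\fd_RM<\infty$.
\item If $p^e>n$ and $\Tor_i^R(R^{(e)},M)=0$ for $n+1$ consecutive positive values of $i$, then $\fd_RM<\infty$. Here $R$ need not be finitely resolved.
\end{enumerate}
\end{thm}

The main examples come from a Pr\"ufer domain $V$ of characteristic $p$, such as a valuation ring of any rank. Torsion-free $V$-modules are flat, so $V$ is $F$-flat, and hence so is $Q=V[x_1,\dots,x_m]$. This ring has $\wdim Q\le m+1$ and is coherent \cite[Corollary 7.3.4]{G}, so its finitely presented modules are finitely resolved. Thus (c) applies to all finitely generated $V$-algebras, while (a) and (b) give the next statement.

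\begin{cor}
Let $R$ be a finitely presented algebra over a Pr\"ufer domain of characteristic $p$, and fix $e\ge1$. For any $R$-module $M$ the following are equivalent: $\fd_RM<\infty$; $\Tor_i^R(R^{(e)},M)=0$ for all $i>0$; and $\Tor_i^R(R^{(e)},M)=0$ for all $i\gg0$.
\end{cor}

Theorem \ref{main} also applies to complete Noetherian local rings, by Cohen's structure theorem. One recovers \cite[Theorem 1.1]{MW} by applying it to the completions of the local rings of a Noetherian ring $R$. This uses two standard facts: a finite flat dimension is at most $\dim R$ \cite[Corollary 5.3]{B}, and flat modules have finite projective dimension when $\dim R<\infty$ \cite{J,RG}. The second fact fails for valuation rings in general, which is why (b) and (c) are stated for flat dimension. The equality of projective dimensions in (a) settles, for the rings considered here, a point left open in the introduction of \cite{MW}.

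Some hypotheses on the ring are unavoidable. Part (a) fails for a quotient of a valuation ring (Example \ref{exa}). In (b) and (c), finite weak dimension cannot be replaced by finite Krull dimension, even when $R=Q$ is a one-dimensional perfect local domain (Example \ref{exb}). We do not know whether the restriction on $e$ in (c) is needed, and we do not claim that $2n+1$ and $n+1$ are the least possible numbers.

The Noetherian proofs reduce to residue fields, and this reduction is not available here. For instance, let $V$ be a nondiscrete valuation ring of rank one with maximal ideal $\m$, and let $0\ne t\in\m$. Then $\m/t\m$ is nonzero, but all its Tor modules against the residue fields of $V$ vanish. We use the ambient ring $Q$ instead. Part (a) is proved by duality over $Q$. For (b) and (c) we show that, for suitable $R$-modules $L$, Tor over $R$ becomes a direct summand of Tor over $Q$ after a Frobenius twist. This rests on the action of Frobenius on simplicial rings, a method used in \cite[Section 11]{BS}, \cite{BILMP} and \cite{BBST}.

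Section 2 contains the facts about simplicial rings. In Section 3 we prove a vanishing result for Koszul cohomology, which replaces two consequences of the Noetherian hypothesis. Section 4 proves (a), and Section 5 proves (b) and (c).

\section{Flat Frobenius maps and simplicial rings}

For a ring map $\phi$ we write $\phi_*$ for restriction of scalars and $\phi^*$ for derived extension of scalars. Let $Q$ be $F$-flat, $R=Q/I$ and $q=p^e$. Let $I^{[q]}$ be the ideal generated by the $q$th powers of elements of $I$, and put $\widetilde R=Q/I^{[q]}$. The map $f^e\colon Q\to Q$ is bijective on spectra, so it is faithfully flat. Hence $f^e\colon R\to R$ factors as
\begin{equation}\label{factor}
R\longrightarrow\widetilde R\longrightarrow R,
\end{equation}
where the first map is faithfully flat and the second is surjective with kernel $I/I^{[q]}$.

\begin{lemma}\label{descent}
With this notation, suppose that $I^{[q]}$ contains a power of $I$. Let $M$ be an $R$-module and $i\ge0$.
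\begin{enumerate}[(a)]
\item If $\Tor_i^R(f^e_*L,M)=0$ for every $R$-module $L$, then $\fd_RM<i$.
\item If $M$ is flat and $R^{(e)}\otimes_RM$ is projective over $R^{(e)}$, then $M$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $\widetilde R$-module has a finite filtration whose quotients are killed by $I$. Restricted along $R\to\widetilde R$, these quotients have the form $f^e_*L$. In (a) it follows that
\[
\widetilde R\otimes_R\Tor_i^R(N,M)\cong\Tor_i^R(\widetilde R\otimes_RN,M)=0
\]
for every $R$-module $N$. Faithful flatness gives $\Tor_i^R(N,M)=0$.

In (b), the module $\widetilde M=\widetilde R\otimes_RM$ is flat over $\widetilde R$. For $L$ killed by $I$ we therefore have $\Ext^1_{\widetilde R}(\widetilde M,L)\cong\Ext^1_R(R\otimes_{\widetilde R}\widetilde M,L)=0$. So $\widetilde M$ is projective. Projectivity descends along faithfully flat maps (\cite{RG}; see \cite[Tag 05A9]{St}), so $M$ is projective.
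\end{proof}

By a \emph{simplicial ring} we mean a simplicial commutative $\F_p$-algebra, considered up to weak equivalence. The Frobenius map acts degreewise and commutes with all ring maps. Modules over a simplicial ring $A$ are objects of its derived category $D(A)$, and tensor products, Homs and symmetric powers over $A$ are derived. A module $W$ is \emph{$c$-connective} if $\pi_iW=0$ for $i<c$. We use the following standard facts about $0$-connective modules; see \cite[Section 25.2]{Lu}.

\begin{enumerate}
\item[(S1)] The algebra $\Sym_AW=\bigoplus_a\Sym_A^aW$ is the free simplicial $A$-algebra on $W$, and it commutes with base change. A triangle $W'\to W\to W''$ gives a finite filtration of $\Sym_A^aW$ with quotients $\Sym^b_AW'\otimes_A\Sym^{a-b}_AW''$.
\item[(S2)] If $W$ is $1$-connective, then $\Sym_A^aW$ is $a$-connective. If $W$ is $c$-connective with $c\ge2$, and $a\ge1$, then $\Sym^a_AW$ is $(c+2a-2)$-connective.
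\end{enumerate}
The constructions in (S1) respect any auxiliary grading.

\begin{defn}
We say that $f^e$ is \emph{discrete on $A$} if the map $f^e\colon A\to f^e_*A$ factors in $D(A)$ through $A\to\pi_0A$. Equivalently, there is a morphism $\sigma\colon\pi_0A\to f^e_*A$ in $D(A)$ with $\sigma(1)=1$.
\end{defn}

The next lemma is a weak form of \cite[Corollary 4.1.12]{BBST}; compare also \cite[Section 2]{BILMP}. We include the short proof.

\begin{lemma}\label{high}
If $\pi_iA=0$ for all $i\ge q=p^e$, then $f^e$ is discrete on $A$.
\end{lemma}

\begin{proof}
Let $W\to A$ be a cofibrant model for the fiber of $A\to\pi_0A$. We must show that $W\to A\to f^e_*A$ is zero. This map factors as $W\to f^e_*\Sym_A^qW\to f^e_*A$, where the first arrow is $w\mapsto w^q$. By (S2) the middle term is $q$-connective, so the second arrow is zero.
\end{proof}

For small $e$ we use a weight argument in a universal example. Below, $N_m/N_{m-1}$ denotes the cofiber of $N_{m-1}\to N_m$.

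\begin{prop}\label{weights}
Let $A$ be a simplicial ring. Let $0=N_{-1}\to N_0\to\dots\to N_s$ be $A$-modules such that $N_m/N_{m-1}$ is a finite direct sum of copies of $A[m]$ for each $m$. Suppose that for each $m\ge1$ the composite
\[
N_m/N_{m-1}\longrightarrow N_{m-1}[1]\longrightarrow(N_{m-1}/N_{m-2})[1]
\]
is zero. Then each map $f^*N_{m-1}\to f^*N_m$ is a split monomorphism in $D(A)$.
\end{prop}

\begin{proof}
Write $N_m/N_{m-1}\simeq A\otimes E_m[m]$, where $E_m$ is a finite-dimensional $\F_p$-vector space. Then $N_m$ is the cofiber of a map $\alpha_m\colon A\otimes E_m[m-1]\to N_{m-1}$. By hypothesis $\alpha_m$ lifts to $N_{m-2}$.

We use gradings by $\mathbb Z\epsilon_0\oplus\dots\oplus\mathbb Z\epsilon_s$, which we call weights, and we place $E_m$ in weight $\epsilon_m$. We construct a graded simplicial ring $U$ and graded $U$-modules $P_0\to\dots\to P_s$ with $P_m/P_{m-1}\simeq U\otimes E_m[m]$. We also construct a ring map $U\to A$ along which the $P_m$ extend to the $N_m$.

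Start with $U=\F_p$, $P_{-1}=0$ and $P_0=E_0$. Given $P_0,\dots,P_{m-1}$, set
\[
W=\Hom_U(P_{m-2},U)\otimes E_m[m-1].
\]
This module has a finite filtration with quotients $U\otimes E_j^*\otimes E_m[m-j-1]$ for $j\le m-2$. In particular it is $1$-connective. For a $U$-algebra $B$, a $U$-linear map $W\to B$ is the same as a $B$-linear map $B\otimes E_m[m-1]\to B\otimes_UP_{m-2}$. Replace $U$ by $\Sym_UW$, and extend scalars in $P_0,\dots,P_{m-1}$. There is now a tautological graded map $U\otimes E_m[m-1]\to P_{m-2}$. Let $P_m$ be the cofiber of its composite with $P_{m-2}\to P_{m-1}$. The lift of $\alpha_m$ extends the map to $A$ over the new ring $U$, and this extension carries $P_m$ to $N_m$.

Let $U$ now be the final ring. We claim that for $l<m$,
\begin{equation}\label{vanish}
\pi_{m-l-1}U\ \text{ is zero in weight }\ p(\epsilon_m-\epsilon_l).
\end{equation}
By (S1), the part of $U$ of this weight has a filtration with quotients
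\begin{equation}\label{pieces}
\bigotimes_{i-j\ge2}\Sym_{\F_p}^{a_{ij}}\bigl(E_j^*\otimes E_i[i-j-1]\bigr),\quad\text{where }\sum a_{ij}(\epsilon_i-\epsilon_j)=p(\epsilon_m-\epsilon_l).
\end{equation}
We apply two kinds of functionals to the last equation. For fixed $j$, the functional sending $\epsilon_k$ to $1$ for $k>j$ and to $0$ otherwise shows that $a_{ij}\le p$. The functional $\epsilon_k\mapsto k$ shows that $\sum a_{ij}(i-j)=p(m-l)$. In particular the filtration is finite.

If $\ell\ge2$ and $1\le a\le p$, then $\Sym^a_{\F_p}(E[\ell-1])$ is $(a\ell/p)$-connective for every vector space $E$. For $a=1$ this holds because $\ell-1\ge\ell/2$. For $a\ge2$ the module is $\ell$-connective by (S2). So each term in \eqref{pieces} is $(m-l)$-connective, and \eqref{vanish} follows.

Grade $f^*P_m$ by giving $u\otimes x$ the weight of $u$ plus $p$ times the weight of $x$. Then $f^*P_m$ is obtained from $f^*P_{m-1}$ by attaching cells along elements of $\pi_{m-1}f^*P_{m-1}$ of weight $p\epsilon_m$. The module $f^*P_{m-1}$ is a finite extension of modules $U[l]$ generated in weight $p\epsilon_l$, with $l<m$. By \eqref{vanish}, the attaching elements are zero. Hence $f^*P_{m-1}\to f^*P_m$ splits. Extending scalars along $U\to A$ finishes the proof.
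\end{proof}

\begin{cor}\label{free}
Let $A$ be a simplicial ring with $\pi_iA=0$ for $i>n$, and put $Y=\pi_0A$. Suppose that $\pi_m(Y\otimes_AY)$ is a finitely generated free $Y$-module for all $m\le n+1$. Then $f^e$ is discrete on $A$ for every $e\ge1$.
\end{cor}

\begin{proof}
We construct $A=N_0\to N_1\to\dots\to N_{n+1}\to Y$ satisfying the hypotheses of Proposition \ref{weights} and two further conditions. The cofiber $Y/N_m$ is to be $(m+1)$-connective, and $\pi_i(Y\otimes_AN_m)\to\pi_i(Y\otimes_AY)$ is to be bijective for $i\le m$. Both hold for $N_0=A$.

Suppose $N_{m-1}$ has been constructed, and put $C=Y/N_{m-1}$. The connecting map $\pi_m(Y\otimes_AC)\to\pi_{m-1}(Y\otimes_AN_{m-1})$ is zero by the second condition. Also $\pi_m(Y\otimes_AN_{m-1})=0$. Therefore
\[
\pi_m(Y\otimes_AY)\cong\pi_m(Y\otimes_AC)\cong\pi_mC,
\]
and this module is free of some finite rank $r$. Choose $A^r[m]\to C$ bijective on $\pi_m$, and let $N_m$ be its pullback along $Y\to C$. The two conditions then hold for $N_m$. The composite in Proposition \ref{weights} is given by a matrix over $Y$, and this matrix is zero because the connecting map is zero.

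By Proposition \ref{weights}, the map $A=f^*N_0\to f^*N_{n+1}$ has a retraction. Hence so does $A\to(f^e)^*N_{n+1}$. Adjunction gives a map $N_{n+1}\to f^e_*A$ sending $1$ to $1$. The obstruction to extending it over $Y$ is a morphism $(Y/N_{n+1})[-1]\to f^e_*A$. This morphism is zero because its source is $(n+1)$-connective.
\end{proof}

\section{A vanishing result for Koszul cohomology}

Throughout this section $Q$ is $F$-flat and $\wdim Q\le n$. For a sequence $\underline x=x_1,\dots,x_m$ in $Q$, let $K(\underline x)$ be the Koszul complex, and put $H^i(\underline x;L)=H^i\Hom_Q(K(\underline x),L)$.

\begin{prop}\label{koszul}
Let $q=p^e>m$. For every $Q$-module $L$ and every $i>n$, the natural map $H^i(\underline x;L)\to H^i(\underline x^{q};L)$ is zero. Consequently, the \v Cech cohomology of $L$ with respect to $\underline x$ vanishes in degrees greater than $n$.
\end{prop}

\begin{proof}
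Regard $K(\underline x)$ as the simplicial ring $Q\lot_{\F_p[X_1,\dots,X_m]}\F_p$, where $X_j\mapsto x_j$. By Lemma \ref{high}, the map $K(\underline x)\to f^e_*K(\underline x)$ factors in $D(Q)$ through $Q/(\underline x)$. Its adjoint along $f^e\colon Q\to Q$ is the base change to $Q$ of the surjection $\F_p[\underline X]/(\underline X^q)\to\F_p$. This is the usual comparison map $K(\underline x^q)\to K(\underline x)$. Since $f^e$ is flat on $Q$, the comparison map therefore factors through the module $Q/(\underline x^q)$.

Put $L'=\Hom_{\mathbb Z}(L,\mathbb Q/\mathbb Z)$. The map $H_i(K(\underline x^q)\otimes_QL')\to H_i(K(\underline x)\otimes_QL')$ factors through $\Tor_i^Q(Q/(\underline x^q),L')=0$. It is the character dual of the map in the statement, so that map is zero as well. Finally, \v Cech cohomology is the colimit over $s$ of the modules $H^i(\underline x^{q^s};L)$.
\end{proof}

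We use this to verify the hypothesis of Lemma \ref{descent} for ideals that are not finitely generated.

\begin{prop}\label{nilpotent}
There is an integer $s$, depending only on $n$ and $p$, such that $I^s\subseteq I^{[p]}$ for every ideal $I$ of $Q$. Hence $I^{s^e}\subseteq I^{[p^e]}$ for all $e\ge1$.
\end{prop}

\begin{proof}
Since $s$ will not depend on $I$, we may assume that $I$ is finitely generated. Fix $q=p^c>n+1$. The faithfully flat extension $Q\otimes_{\F_p}\F_q$ is $F$-flat and has weak dimension at most $n$. So we may also assume that $\F_q\subseteq Q$. Proposition \ref{koszul}, with $m=i=n+1$ and $L=Q$, shows that
\begin{equation}\label{monomial}
(x_1\cdots x_{n+1})^{q-1}\in I^{[q]}\quad\text{for all }x_1,\dots,x_{n+1}\in I.
\end{equation}

Choose elements $y_{ijk}\in I$ for $1\le i\le n+1$, $0\le j<c$ and $1\le k\le p-1$. Substitute $x_i=\sum_{j,k}\lambda_{ijk}y_{ijk}$ in \eqref{monomial}, with $\lambda_{ijk}\in\F_q$. The left side is a polynomial of degree less than $q$ in each $\lambda_{ijk}$, so all its coefficients lie in $I^{[q]}$. We have $x_i^{q-1}=\prod_{j<c}(x_i^{p^j})^{p-1}$. By uniqueness of base $p$ expansions, the coefficient of $\prod\lambda_{ijk}^{p^j}$ is thus a power of the unit $(p-1)!$ times $\prod y_{ijk}^{p^j}$. Setting $J=I^{(n+1)(p-1)}$, we obtain
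\[
J\,J^{[p]}\cdots J^{[p^{c-1}]}\subseteq I^{[p^c]}.
\]

Put $J_1=Q$ and $J_k=J^{[p]}\cdots J^{[p^{k-1}]}=(JJ_{k-1})^{[p]}$ for $k\ge2$. Suppose $J^aJ_k\subseteq I^{[p^k]}$ for some $k\ge2$. Flat base change commutes with colons by finitely generated ideals, so
\[
J^a\subseteq(I^{[p^k]}:J_k)=(I^{[p^{k-1}]}:JJ_{k-1})^{[p]}\subseteq(I^{[p^{k-1}]}:JJ_{k-1}).
\]
Thus $J^{a+1}J_{k-1}\subseteq I^{[p^{k-1}]}$. Starting from $(a,k)=(1,c)$, we arrive at $J^c\subseteq I^{[p]}$. So $s=c(n+1)(p-1)$ works.
\end{proof}

\section{An acyclicity theorem for finitely resolved rings}

The next theorem does not involve the characteristic. Its proof adapts the formula for the depth of a derived Hom (see \cite{FI}), with a Koszul complex in place of the residue field.

\begin{thm}\label{tor}
Let $Q$ be a commutative ring, $S$ a homomorphic image of $Q$, and $N$ an $S$-module. Suppose that $S$ and $N$ are finitely resolved over $Q$, and that $\pd_{Q_\p}N_\p\le\pd_{Q_\p}S_\p$ for every prime $\p$ of $Q$. Then $\Tor_i^S(N,M)=0$ for all $i>0$ and all $S$-modules $M$ of finite flat dimension.
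\end{thm}

\begin{proof}
Suppose not. Take the largest $i>0$ with $\Tor_i^S(N,M)\ne0$, and choose a nonzero element $\xi$ of this module. Localize at a prime of $Q$ minimal over the annihilator of $\xi$. We may then assume that $(Q,\m)$ is local and that every element of $\m$ acts nilpotently on $\xi$.

Put $c=\pd_QS$ and $c'=\pd_QN$, so that $c'\le c$. Consider the objects $X=\RHom_Q(S,Q)$ and $X'=\RHom_Q(N,Q)$ of $D(S)$. Since $S$ is finitely resolved over $Q$, they are represented by bounded above complexes of finitely generated free $S$-modules \cite[Tag 064Z]{St}. Adjunction and biduality over $Q$ give $\RHom_S(X,X)\simeq S$ and $\RHom_S(X',X)\simeq N$. As $X$ is bounded and $M$ has a finite flat resolution, tensor evaluation yields
\begin{equation}\label{evaluation}
\RHom_S(X,X\lot_SM)\simeq M,\qquad\RHom_S(X',X\lot_SM)\simeq N\lot_SM.
\end{equation}

Let $J\subseteq\m$ be generated by the entries of the last matrices in the minimal free resolutions of $S$ and $N$ over $Q$. The top cohomology modules $H^c(X)$ and $H^{c'}(X')$ become nonzero and free over $Q/J$ after reduction modulo $J$. So each of them has a nonzero map to any nonzero module killed by $J$.

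Let $K$ be the Koszul complex on a finite set of generators of $J$, and put $E=\Hom_Q(K,X\lot_SM)$. The cohomology of $E$ is bounded and is killed by $J$. By \eqref{evaluation},
\[
\RHom_S(X,E)\simeq\Hom_Q(K,M),\qquad\RHom_S(X',E)\simeq\Hom_Q(K,N\lot_SM).
\]
In degree $-i$, the cohomology of the second complex is $\Hom_Q(Q/J,\Tor_i^S(N,M))$. This is nonzero because a power of $J$ kills $\xi$. In particular $E\ne0$.

Let $m$ be the least degree with $H^m(E)\ne0$. Then
\[
H^{m-c}\RHom_S(X,E)=\Hom_S(H^c(X),H^m(E))\ne0.
\]
Since $\Hom_Q(K,M)$ has no cohomology in negative degrees, we get $m\ge c$. But then $\RHom_S(X',E)$ has cohomology only in degrees at least $m-c'\ge0$. This contradicts the nonvanishing in degree $-i$.
\end{proof}

Part (a) of Theorem \ref{main} follows, without any bound on $\wdim Q$.

\begin{cor}\label{acyclic}
Let $Q$ be $F$-flat, and suppose that $R=Q/I$ is finitely resolved over $Q$. Let $M$ be an $R$-module of finite flat dimension and $e\ge1$. Then $\Tor_i^R(R^{(e)},M)=0$ for all $i>0$. The flat and projective dimensions of $R^{(e)}\otimes_RM$ over $R^{(e)}$ equal those of $M$ over $R$.
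\end{cor}

\begin{proof}
Use the factorization \eqref{factor}. Base change along the flat map $f^e\colon Q\to Q$ carries a resolution of $R$ to a resolution of $\widetilde R$, and it preserves minimality over each $Q_\p$. So $\widetilde R$ is finitely resolved over $Q$ and has the same local projective dimensions as $R$. The module $\widetilde R\otimes_RM$ has finite flat dimension over $\widetilde R$. By Theorem \ref{tor},
\[
\Tor_i^R(R^{(e)},M)\cong\Tor_i^{\widetilde R}(R,\widetilde R\otimes_RM)=0\quad\text{for }i>0.
\]

Put $M'=R^{(e)}\otimes_RM$. Resolutions of $M$ now extend to resolutions of $M'$, so neither dimension increases. Moreover, $\Tor_i^R(f^e_*L,M)\cong\Tor_i^{R^{(e)}}(L,M')$ for every $R^{(e)}$-module $L$. The ideal $I$ is finitely generated, so Lemma \ref{descent}(a) applies and gives $\fd M\le\fd M'$.

Finally, suppose $\pd M'\le m$. Then $\fd M\le m$, so the $m$th syzygy $Z$ in a free resolution of $M$ is flat. The module $R^{(e)}\otimes_RZ$ is an $m$th syzygy of $M'$, so it is projective. By Lemma \ref{descent}(b), $Z$ is projective.
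\end{proof}

\begin{example}\label{exa}
Let $V$ be a nondiscrete valuation ring of rank one and characteristic $p$, with maximal ideal $\m$. Choose $0\ne t\in\m$, and put $R=V/t\m$. Since $\m=\m^2$, the ideal $\m R=\m/t\m\cong\m\otimes_VR$ is flat over $R$. It is the annihilator of $t$, so
\[
0\longrightarrow\m R\longrightarrow R\xrightarrow{\ t\ }R
\]
is a flat resolution of $M=R/tR$. Now apply $R^{(e)}\otimes_R-$. The map on the right becomes multiplication by $t^{p^e}=0$, while the map on the left has image in the maximal ideal. Hence $\Tor_1^R(R^{(e)},M)\ne0$ for all $e\ge1$, although $\fd_RM\le2$.
\end{example}

\section{The converse}

In this section $Q$ is $F$-flat with $\wdim Q\le n$, the ring $R=Q/I$ is a quotient of $Q$, and $M$ is an $R$-module. We fix $e\ge1$ and put $T=R^{(e)}\lot_RM$. We view $T$ as a complex over the ring $R^{(e)}=R$, and hence over $Q$. Thus $\Tor_i^R(f^e_*L,M)=H_i(L\lot_RT)$ for every $R$-module $L$.

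\begin{prop}\label{summand}
Let $Y$ be a localization of a quotient of $R$, and suppose that $f^e$ is discrete on $A=R\lot_QY$. If $\Tor_j^R(R^{(e)},M)=0$ for $i-n\le j\le i$, then $\Tor_i^R(f^e_*L,M)=0$ for every $Y$-module $L$.
\end{prop}

\begin{proof}
Write $\phi=f^e$, and let $u\colon R\to A$ and $v\colon Y\to A$ be the structure maps. We have $\pi_0A=Y$, and $v$ is a section of $A\to Y$. Tensor the map $\sigma\colon Y\to\phi_*A$ over $A$ with $v^*\phi_*L$, and compose with the counit $\phi^*\phi_*L\to L$. This gives a morphism in $D(A)$:
\[
\phi_*L\simeq Y\otimes_Av^*\phi_*L\longrightarrow\phi_*A\otimes_Av^*\phi_*L\simeq\phi_*v^*\phi^*\phi_*L\longrightarrow\phi_*v^*L.
\]
Since $\sigma(1)=1$, it induces the identity on $\pi_0$. It is therefore a section of the truncation map $\phi_*v^*L\to\pi_0(\phi_*v^*L)=\phi_*L$.

Restrict scalars along $u$. We find that $\phi_*L$ is a direct summand of $\phi_*(R\lot_QL)$ in $D(R)$, where $R$ acts on the left tensor factor. Tensoring with $M$ shows that $\Tor_i^R(\phi_*L,M)$ is a direct summand of
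\[
H_i\bigl((R\lot_QL)\lot_RT\bigr)=H_i(L\lot_QT).
\]
In the spectral sequence $\Tor_a^Q(L,H_b(T))\Rightarrow H_{a+b}(L\lot_QT)$, the terms with $a>n$ vanish. The remaining terms of total degree $i$ vanish by hypothesis.
\end{proof}

We can now prove part (c) of Theorem \ref{main}.

\begin{thm}\label{large}
Suppose that $p^e>n$ and that, for some $t\ge1$, we have $\Tor_i^R(R^{(e)},M)=0$ for $t\le i\le t+n$. Then $\fd_RM<t+n$.
\end{thm}

\begin{proof}
We have $\pi_i(R\lot_QR)=0$ for $i>n$. By Lemma \ref{high}, $f^e$ is discrete on $R\lot_QR$. Proposition \ref{summand} with $Y=R$ gives $\Tor_{t+n}^R(f^e_*L,M)=0$ for every $R$-module $L$. By Proposition \ref{nilpotent}, $I^{[p^e]}$ contains a power of $I$. Now apply Lemma \ref{descent}(a).
\end{proof}

For arbitrary $e$ we verify the hypothesis of Proposition \ref{summand} on the pieces of a stratification.

\begin{lemma}\label{strata}
Suppose that $R$ is finitely resolved over $Q$. Then there are $g_1,\dots,g_r\in R$, generating the unit ideal, such that $f^e$ is discrete on $R\lot_QY_j$ for each $j$, where
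\[
Y_j=\bigl(R/(g_1,\dots,g_{j-1})\bigr)_{g_j}.
\]
\end{lemma}

\begin{proof}
Put $B=R\lot_QR$, and regard it as an $R$-algebra through the second factor. It is a perfect complex over $R$. If $C$ is an $m$-connective $B$-module that is perfect over $R$, then $\pi_mC$ is finitely generated. So there is a map $B^a[m]\to C$ whose cofiber is $(m+1)$-connective, and this cofiber is again perfect over $R$. Starting from $C=R$, we see that $R$ can be built over $B$ with finitely many cells in each degree. Hence $R\otimes_BR$ is represented by a complex $G$ of finitely generated free $R$-modules in nonnegative degrees.

The complex $G_{n+2}\to\dots\to G_0$ is extended from a complex $G'$ over a finitely generated subring $R_0\subseteq R$. We choose $g_j\in R_0$ recursively, as long as $\overline R_0=R_0/(g_1,\dots,g_{j-1})$ is nonzero. If $\overline R_0$ is not reduced, take $g_j$ nonzero and nilpotent in $\overline R_0$. In this case $Y_j=0$. Otherwise, by generic freeness, take $g_j$ nonzero in $\overline R_0$ such that $G'\otimes_{R_0}(\overline R_0)_{g_j}$ has free homology. This complex is then homotopy equivalent to its homology, so its homology remains free after any base change. Since $R_0$ is Noetherian, the process ends with $(g_1,\dots,g_r)=R_0$.

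Let $Y=Y_j$ and $A=R\lot_QY=B\otimes_RY$. Then $Y\simeq A\otimes_BR$, and so $Y\otimes_AY\simeq Y\otimes_RG$. By construction, this complex has finitely generated free homology in degrees at most $n+1$. Also $\pi_iA=0$ for $i>n$. Corollary \ref{free} now applies.
\end{proof}

The following is part (b) of Theorem \ref{main}.

\begin{thm}\label{every}
Suppose that $R$ is finitely resolved over $Q$, and let $e\ge1$ be arbitrary. If, for some $t\ge1$, we have $\Tor_i^R(R^{(e)},M)=0$ for $t\le i\le t+2n$, then $\fd_RM<t+n$.
\end{thm}

\begin{proof}
Take $g_1,\dots,g_r$ and $Y_j$ as in Lemma \ref{strata}. By Proposition \ref{summand},
\begin{equation}\label{range}
H_i(N\lot_RT)=0\quad\text{for }t+n\le i\le t+2n
\end{equation}
whenever $N$ is a $Y_j$-module. The class of modules satisfying \eqref{range} is closed under extensions and filtered colimits. So it contains every $R_{g_j}$-module in which each element is killed by a power of $(g_1,\dots,g_{j-1})$.

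Let $L$ be any $R$-module, and let $C_j$ be the \v Cech complex of $L$ on $g_1,\dots,g_j$. Then $C_0=L$, the complex $C_r$ is exact, and there are triangles $C_j\to C_{j-1}\to(C_{j-1})_{g_j}$. The cohomology modules of $(C_{j-1})_{g_j}$ satisfy \eqref{range}, by the previous paragraph. They lie in cohomological degrees $0,\dots,n$, by Proposition \ref{koszul} applied to lifts of the $g_k$ to $Q$. It follows that $H_{t+n}((C_{j-1})_{g_j}\lot_RT)=0$ for every $j$. The triangles then give $H_{t+n}(L\lot_RT)=0$.

Thus $\Tor_{t+n}^R(f^e_*L,M)=0$ for all $L$. Since $I$ is finitely generated, Lemma \ref{descent}(a) completes the proof.
\end{proof}

We end by showing that finite Krull dimension, the hypothesis in \cite{MW}, does not suffice outside the Noetherian case.

\begin{example}\label{exb}
We construct a perfect local domain $R$ of Krull dimension one with $\wdim R=\infty$. Over such a ring all the modules $\Tor_i^R(R^{(e)},-)$ with $i>0$ vanish, but a suitable direct sum of modules has infinite flat dimension.

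Let $B$ be the perfect closure of $\F_p[t,x_1,x_2,\dots]$. Let $K$ be its fraction field, and let $v$ be the $t$-adic valuation on $K$, with $v(t)=1$. List the polynomials in $\F_p[t,x_1,x_2,\dots]$ that are not divisible by $t$ as $h_1,h_2,\dots$. Choose powers $q_j$ of $p$ with $\sum_j(\deg h_j)/q_j<1$. Let $S\subseteq K$ be the $B$-module spanned by the finite products
\begin{equation}\label{products}
\prod_j(t^{q_j}/h_j)^{a_j},\qquad 0\le a_j\in\mathbb Z[1/p].
\end{equation}
Then $S$ is a perfect ring on which $v\ge0$, and $S[1/t]=K$. Put $\m=\bigcup_et^{1/p^e}S$ and $R=\F_p+\m$. The ring $R$ is perfect, $\m=\sqrt{tR}$ is a maximal ideal, and $R[1/t]=K$. So $0$ and $\m$ are the only primes of $R$.

Fix $s\ge1$, and choose $\delta=1/p^e$ with $s\delta<1$. Let $I=(t^\delta x_1,\dots,t^\delta x_s)R$ and $y=t^{s\delta}x_1\cdots x_s\in I^s$. Suppose that $y\in I^{[p]}$. Then $y=\sum_iz_ix_i^p$ with $z_i\in S$. Expand the $z_i$ in the products \eqref{products}, and suppose that only indices $j\le r$ occur. Put $h=\prod_{j\le r}h_j^{1/q_j}$. A product in which some $a_j\ge1/q_j$ has value at least $1$. Each of the other products lies in $B$ after multiplication by $h$. An element of $B$ of value at least $1$ lies in $tB$, so
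\[
hy\in(x_1^p,\dots,x_s^p,t)B.
\]
However, $v(h)=0$ and $\deg h<1$. So $h$ contains a monomial $\mu$ that does not involve $t$ and has all exponents less than $1$. The monomial $\mu y$ occurs in $hy$ and does not lie in the displayed monomial ideal, a contradiction.

Hence no $s$ satisfies $I^s\subseteq I^{[p]}$ for all ideals $I$ of $R$. Since $R$ is $F$-flat, Proposition \ref{nilpotent} shows that $\wdim R=\infty$.
\end{example}

\end{document}
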